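\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\title{A short proof of the clique-to-clique density theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write \(p_r(G)\) for the \(r\)-clique density of a graph \(G\), and \(F_r\) for the
Lov\'asz--Simonovits function. Ma, Wang and Zhu proved that
\[
p_t(G)\ge F_t\bigl(F_s^{-1}(p_s(G))\bigr)\qquad\text{whenever } 2\le s<t.
\]
We give a short, self-contained proof by induction on the number of parts of the extremal
graph. It uses only two counting identities and a few polynomials in one variable. Earlier
proofs assume the triangle density theorem of Razborov or the clique density theorem of Reiher.
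Here both are obtained as special cases.
\end{abstract}

\section{Introduction}\label{sec:intro}

Given a graph \(G\), write \(k_r(G)\) for the number of its complete subgraphs on \(r\)
vertices, and put \(p_r(G)\coloneqq k_r(G)/|V(G)|^r\). This paper is about how small \(p_t(G)\)
can be when \(p_s(G)\) is known, where \(2\le s<t\).

The theorems of Tur\'an~\cite{Turan}, Zykov~\cite{Zykov} and Erd\H{o}s~\cite{Erdos} tell us when
the answer is zero. Beyond that threshold, Bollob\'as~\cite{Bollobas} found a piecewise-linear
lower bound, which is exact at the densities of balanced complete multipartite graphs. For
\(s=2\), Lov\'asz and Simonovits~\cite{LS} predicted the answer at all other densities. To
describe it, write \(\gamma\in(0,1/2)\) in the unique form
\(\gamma=\frac{p}{2(p+1)}(1-\alpha^2)\) with an integer \(p\ge1\) and \(0\le\alpha<1/p\), and set
\begin{equation}\label{eq:F}
F_r(\gamma)\coloneqq\frac{\binom{p+1}{r}}{(p+1)^r}(1+\alpha)^{r-1}\bigl(1-(r-1)\alpha\bigr),
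\qquad F_r(0)\coloneqq0.
\end{equation}
This is the limiting \(r\)-clique density of complete multipartite graphs having \(p\) parts of
relative size \(\frac{1+\alpha}{p+1}\) and one of relative size \(\frac{1-p\alpha}{p+1}\).
The function \(F_r\) is zero up to \(\frac{r-2}{2(r-1)}\), and it maps
\([\frac{r-2}{2(r-1)},\frac12)\) increasingly onto \([0,\frac1{r!})\). We write \(F_r^{-1}\) for
the inverse of this bijection.

The prediction was confirmed for triangles by Fisher~\cite{Fisher} when
\(\frac14\le\gamma\le\frac13\) and by Razborov~\cite{Razborov} for all \(\gamma\). Nikiforov~\cite{Nikiforov}
settled the case of \(K_4\), and Reiher the general case.

\begin{theorem}[Reiher~\cite{Reiher}]\label{thm:reiher}
Every graph \(G\) satisfies \(p_r(G)\ge F_r(p_2(G))\) for all \(r\ge3\).
\end{theorem}

Very recently, Hou, Hu and Wang~\cite{HHW} determined the exact minimum number of \(r\)-cliques
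in terms of the numbers of vertices and edges, for all orders if \(r=3\) and for large orders if
\(r\ge4\). In another direction, Ma, Wang and Zhu replaced edges by cliques of any size. Their
result was also obtained by Li, Liu and Zhang~\cite{LLZ}.

\begin{theorem}[Ma, Wang and Zhu~\cite{MWZ}]\label{thm:main}
Every graph \(G\) satisfies
\[
p_t(G)\ge F_t\bigl(F_s^{-1}(p_s(G))\bigr)\qquad\text{for all integers } t>s\ge2.
\]
\end{theorem}

The multipartite graphs above show that the bound is asymptotically sharp. Both earlier proofs
of Theorem~\ref{thm:main} start from a difficult theorem: \cite{MWZ} assumes the triangle case
of Theorem~\ref{thm:reiher}, and \cite{LLZ} assumes all of it. Both continue with a variational
analysis of an extremal counterexample.

We prove Theorem~\ref{thm:main} without assuming any earlier result, so we also obtain a short
proof of Theorem~\ref{thm:reiher}. The argument does not optimize over graphs or weights, and
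the balanced densities need no separate treatment.

Section~\ref{sec:lifting} derives Theorem~\ref{thm:main} from a statement about consecutive
clique sizes, Theorem~\ref{thm:lifting}. Section~\ref{sec:overview} explains the idea and its
sources. Section~\ref{sec:lemmas} records some identities, and Section~\ref{sec:proof} contains
the induction. Section~\ref{sec:remarks} treats edge weights and poses a question.

\section{Weighted Graphs and Clique Lifting}\label{sec:lifting}

By a \emph{weighted graph} we mean a finite simple graph \(G\) with a real weight \(w_v\ge0\) on
each vertex \(v\). The total weight is arbitrary. We write \(V\) for the vertex set and \(N(v)\)
for the neighborhood of \(v\). For \(S\subseteq V\), let \(k_j(S)\) be the sum of
\(\prod_{v\in T}w_v\) over all \(j\)-cliques \(T\subseteq S\). Thus \(k_0(S)=1\), and \(k_1(S)\) is
the weight of \(S\). For \(j\ge1\) and \(v\notin S\) we have
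\begin{equation}\label{eq:count}
k_j(S\cup\{v\})=k_j(S)+w_v\,k_{j-1}(S\cap N(v)),
\qquad
\sum_{u\in V}w_u\,k_{j-1}(N(u))=j\,k_j(V).
\end{equation}

For integers \(p,j\ge1\) and reals \(a>0\) and \(b\), define
\[
E_{p,j}(a,b)\coloneqq\binom pj a^j+\binom p{j-1}a^{j-1}b .
\]
If \(b\ge0\), this is the value of \(k_j\) for a complete multipartite graph with \(p\) parts of
weight \(a\) and one part of weight \(b\). We allow \(b\) to be negative as well. Note that
\(E_{p,j}(a,b)\) is affine and non-decreasing in \(b\), and that
\begin{equation}\label{eq:ends}
E_{p,j}(a,0)=\binom pj a^j,\qquad E_{p,j}(a,a)=\binom{p+1}j a^j.
\end{equation}

As in \cite{MWZ}, we raise the clique size one step at a time.

\begin{theorem}[Clique lifting]\label{thm:lifting}
Let \(p\ge1\) and \(r\ge2\) be integers, and let \(a>0\) and \(b\le a\) be reals. If a weighted
graph satisfies
\[
k_1(V)\le pa+b\qquad\text{and}\qquad k_r(V)\ge E_{p,r}(a,b),
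\]
then \(k_{r+1}(V)\ge E_{p,r+1}(a,b)\).
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:lifting}]
Give every vertex of \(G\) the weight \(1/|V|\), so that \(k_j(V)=p_j(G)\). Let
\(\gamma=F_s^{-1}(p_s(G))\); we may assume \(\gamma>0\). With \(p\) and \(\alpha\) as in
\eqref{eq:F}, put \(a=\frac{1+\alpha}{p+1}\) and \(b=\frac{1-p\alpha}{p+1}\). Then \(b\le a\) and
\(E_{p,j}(a,b)=F_j(\gamma)\) for all \(j\ge2\). Since \(k_1(V)=1=pa+b\) and
\(k_s(V)=E_{p,s}(a,b)\), applying Theorem~\ref{thm:lifting} for \(r=s,\dots,t-1\) in turn gives
\(p_t(G)\ge F_t(\gamma)\).
\end{proof}

\section{Proof Overview}\label{sec:overview}

The proofs in \cite{MWZ,LLZ} first choose an extremal counterexample by compactness. They use a
Moon--Moser type inequality to exclude the points where the bound is not differentiable, and
then derive first-order conditions for vertex and edge weights. Finally, two analytic lemmas
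about \(F_t\circ F_s^{-1}\) convert the induction hypothesis in each neighborhood into a bound on
the degree.

We keep the graph fixed and vary a single number \(x\), the size of the large parts in the
multipartite graph used for comparison. To each \(S\subseteq V\) we attach a polynomial
\(L(S,x)\) such that the desired conclusion reads \(L(V,a)\ge0\). The key point is that the same
polynomial also expresses the conclusion for \(p-1\) in place of \(p\).

We lower \(x\) from infinity towards \(a\), and stop as soon as some subset \(S\) satisfies the
hypotheses for \(p-1\) with equality. Up to this moment, adding a vertex to a set never
decreases \(L\). If we stop at some \(z>a\), then
\[
L(V,a)\ge L(V,z)\ge L(S,z)\ge0,
\]
where the last inequality is the induction hypothesis. If we reach \(a\), then \(L(V,a)\) is a
sum of non-negative terms, one for each vertex.

Several ingredients come from earlier work. The passage from \(r\) to \(r+1\) is the approach of
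\cite{MWZ}. The multipartite formula is continued to negative \(b\) in both \cite{MWZ} and
\cite{LLZ}, where the continuation requires a lemma of its own; here it is part of the
induction. Up to scaling, the constants \(\lambda\) and \(\mu\) below are the Lagrange
multipliers of \cite{MWZ}. For \(r=2\), comparing \(L(V,x)\) with its values on neighborhoods
corresponds to a double-counting estimate in \cite{Razborov,Reiher}. Finally, taking an extreme
root over all induced subgraphs and propagating signs by vertex deletion is a familiar device
for clique and independence polynomials; see Shearer~\cite{Shearer}, Scott and Sokal~\cite{SS}
and Csikv\'ari~\cite{Csikvari}. Fisher's proof~\cite{Fisher} also uses the smallest root of the
clique polynomial. What appears to be new is the use of this device for the polynomials below,
together with the induction on \(p\).

\section{Auxiliary Lemmas}\label{sec:lemmas}

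Fix a weighted graph. For \(S\subseteq V\) and integers \(q\ge1\), \(j\ge2\), we measure the
excess of \(S\) over the multipartite count of the same total weight by
\begin{align}
D_{q,j}(S,x)&\coloneqq k_j(S)-E_{q,j}\bigl(x,\,k_1(S)-qx\bigr)\notag\\
&\;=k_j(S)-\binom q{j-1}x^{j-1}k_1(S)+(j-1)\binom{q+1}j x^j.\label{eq:D}
\end{align}
Primes denote derivatives in \(x\). As \(j\binom{q+1}j=(q+1)\binom q{j-1}\), we have
\begin{equation}\label{eq:Dprime}
D_{q,j}'(S,x)=(j-1)\binom q{j-1}x^{j-2}\bigl((q+1)x-k_1(S)\bigr).
\end{equation}
Now fix integers \(p\ge r\ge2\). Put \(\lambda\coloneqq\frac{p-r+1}{r-1}>0\) and
\(\mu\coloneqq\frac1{r-1}\binom pr>0\), and define
\begin{align*}
L(S,x)&\coloneqq k_{r+1}(S)-\lambda x\,k_r(S)+\mu x^r k_1(S)-\binom{p+1}{r+1}x^{r+1},\\
M(S,x)&\coloneqq k_r(S)-\lambda x\,k_{r-1}(S)+\mu x^r.
\end{align*}
The first lemma is pure algebra.

\begin{lemma}\label{lem:algebra}
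For \(S\subseteq V\) and \(x>0\), the following hold.
\begin{enumerate}
\item[(a)] \(L'(S,x)=-\lambda D_{p,r}(S,x)\) and
\(M'(S,x)=\lambda\bigl(E_{p-1,r-1}(x,x)-k_{r-1}(S)\bigr)\).
\item[(b)] If \(k_{r-1}(S)=E_{p-1,r-1}(x,c)\), then \(M(S,x)=k_r(S)-E_{p-1,r}(x,c)\).
\item[(c)] \(L(S,x)=D_{q,r+1}(S,x)-\lambda xD_{q,r}(S,x)\) for both \(q=p-1\) and \(q=p\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), differentiate and compare with \eqref{eq:D} and \eqref{eq:ends}, using
\(r\mu=\lambda\binom p{r-1}\) and \((r+1)\binom{p+1}{r+1}=\lambda(r-1)\binom{p+1}r\).
For the other parts, let
\[
f(m)\coloneqq\binom mr-\lambda\binom m{r-1}+\mu,\qquad
g(m)\coloneqq\binom m{r+1}-\lambda\binom mr+\mu m-\binom{p+1}{r+1}.
\]
We have \(f(p)=(r-1)\mu-r\mu+\mu=0\) and
\(f(p)-f(p-1)=\binom{p-1}{r-1}-\lambda\binom{p-1}{r-2}=0\). Also
\(g(p)=-\binom pr-(p-r+1)\mu+p\mu=0\) and \(g(m+1)-g(m)=f(m)\). Hence \(f\) vanishes at
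\(p-1,p\), and \(g\) vanishes at \(p-1,p,p+1\).

The difference between the two sides of (b), and that of (c) with \(c=k_1(S)-qx\), are
\begin{gather*}
E_{p-1,r}(x,c)-\lambda xE_{p-1,r-1}(x,c)+\mu x^r,\\
E_{q,r+1}(x,c)-\lambda xE_{q,r}(x,c)+\mu x^r(qx+c)-\binom{p+1}{r+1}x^{r+1},
\end{gather*}
respectively. Both are affine in \(c\). By \eqref{eq:ends}, at \(c=0\) and \(c=x\) the first
equals \(f(p-1)x^r\) and \(f(p)x^r\), while the second equals \(g(q)x^{r+1}\) and
\(g(q+1)x^{r+1}\). So both are identically zero.
\end{proof}

The second lemma is the only place where adjacency is used.

\begin{lemma}\label{lem:count}
For \(S\subseteq V\), \(v\in V\setminus S\) and \(x>0\), the following hold.
\begin{enumerate}
\item[(a)] \(L(S\cup\{v\},x)=L(S,x)+w_v\,M(S\cap N(v),x)\).
\item[(b)] \(\sum_{u\in V}w_u\,M(N(u),x)=(r+1)L(V,x)-xL'(V,x)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the first identity in \eqref{eq:count}. By the second, the left side of
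(b) equals \((r+1)k_{r+1}(V)-r\lambda x\,k_r(V)+\mu x^rk_1(V)\). Expanding the right side gives the
same expression.
\end{proof}

\section{Proof of Theorem~\ref{thm:lifting}}\label{sec:proof}

We use induction on \(p\), for all \(r\ge2\) simultaneously. If \(p<r\), then
\(E_{p,r+1}(a,b)=0\) and there is nothing to prove; this covers \(p=1\). So let \(p\ge r\), and
assume the theorem for \(p-1\).

We first make both hypotheses tight. Increase \(b\), and if it reaches \(a\), go on increasing
\(a\) and \(b\) together, until \(k_r(V)=E_{p,r}(a,b)\). This preserves the hypotheses and does not
decrease \(E_{p,r+1}(a,b)\). Then add an isolated vertex of suitable weight, so that
\(k_1(V)=pa+b\). Now \(D_{p,r}(V,a)=0\), and our goal is \(D_{p,r+1}(V,a)\ge0\). By
Lemma~\ref{lem:algebra}(c) with \(q=p\), this is the same as
\[
L(V,a)\ge0.
\]

Let \(z\) be the least real number with \(z\ge a\) such that
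\begin{equation}\label{eq:z}
D_{p-1,r}(S,x)\ge0\qquad\text{for all } S\subseteq V \text{ and all } x\ge z.
\end{equation}
It exists because these are finitely many polynomials in \(x\), each with leading coefficient
\((r-1)\binom pr>0\).

\begin{claim}\label{claim:M}
\(M(S,z)\ge0\) for every \(S\subseteq V\).
\end{claim}

\begin{proof}
Since \(\mu>0\), the polynomial \(M(S,\cdot)\) attains its minimum over \([z,\infty)\) at some
point \(x\), and \(M'(S,x)\ge0\) there. By Lemma~\ref{lem:algebra}(a),
\(k_{r-1}(S)\le E_{p-1,r-1}(x,x)\). As \(E_{p-1,r-1}(x,\cdot)\) is affine with positive slope,
\[
k_{r-1}(S)=E_{p-1,r-1}(x,c)\qquad\text{for some } c\le x.
\]
By Lemma~\ref{lem:algebra}(b), it is enough to show that \(k_r(S)\ge E_{p-1,r}(x,c)\).

If \(k_1(S)\ge(p-1)x+c\), this follows from \eqref{eq:z}, because \(E_{p-1,r}(x,\cdot)\) is
non-decreasing. If \(k_1(S)<(p-1)x+c\), then \(r\ge3\), since for \(r=2\) the choice of \(c\) says
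that \(k_1(S)=(p-1)x+c\). The required inequality is then the induction hypothesis for \(G[S]\)
with parameters \((p-1,r-1,x,c)\).
\end{proof}

\noindent\textbf{The case \(z=a\).}
Lemma~\ref{lem:algebra}(a) gives \(L'(V,a)=-\lambda D_{p,r}(V,a)=0\). Hence, by
Lemma~\ref{lem:count}(b) and Claim~\ref{claim:M},
\[
(r+1)L(V,a)=\sum_{u\in V}w_u\,M(N(u),a)\ge0.
\]

\noindent\textbf{The case \(z>a\).}
By the minimality of \(z\), some \(S\subseteq V\) has \(D_{p-1,r}(S,z)=0\). Then \eqref{eq:z}
forces \(D_{p-1,r}'(S,z)\ge0\), which by \eqref{eq:Dprime} means \(k_1(S)\le pz\). So
\(c\coloneqq k_1(S)-(p-1)z\) is at most \(z\), and \(k_r(S)=E_{p-1,r}(z,c)\). The induction
hypothesis for \(G[S]\) with parameters \((p-1,r,z,c)\) yields \(D_{p-1,r+1}(S,z)\ge0\). By
Lemma~\ref{lem:algebra}(c) with \(q=p-1\),
\[
L(S,z)\ge0.
\]
Add the vertices of \(V\setminus S\) to \(S\) one at a time. By Lemma~\ref{lem:count}(a) and
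Claim~\ref{claim:M}, no step decreases \(L(\cdot,z)\), so \(L(V,z)\ge0\).

Finally, \(k_1(V)\le(p+1)a\), so \eqref{eq:Dprime} shows that \(D_{p,r}(V,\cdot)\) is
non-decreasing on \([a,\infty)\). It vanishes at \(a\), and is therefore non-negative on this
interval. By Lemma~\ref{lem:algebra}(a), \(L(V,\cdot)\) is non-increasing on \([a,\infty)\). Thus
\(L(V,a)\ge L(V,z)\ge0\), which completes the induction. \qed

\section{Concluding Remarks}\label{sec:remarks}

\subsection{Edge weights}

Theorem~\ref{thm:main} is also stated in \cite{MWZ} for graphs in which each pair \(uv\) has a
weight \(\omega_{uv}\in[0,1]\). A set \(T\) then contributes
\(\prod_{v\in T}w_v\prod_{\{u,v\}\subseteq T}\omega_{uv}\) to \(k_{|T|}\). Our proof covers this
version too. Let \(N(v)\) be the random subset of \(V\setminus\{v\}\) that contains each \(u\)
independently with probability \(\omega_{uv}\). Then \eqref{eq:count} and Lemma~\ref{lem:count}
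hold once each term involving a neighborhood is replaced by its expectation.
Claim~\ref{claim:M} applies to every subset of \(V\), so the expectations needed in
Section~\ref{sec:proof} are non-negative. Nothing else changes.

\subsection{A question}

The two hypotheses of Theorem~\ref{thm:lifting} involve \(k_1\) and \(k_r\). We do not know
whether there is a version involving only three consecutive clique sizes.

\begin{problem}
Let \(p\ge r\ge3\), \(a>0\) and \(0\le b\le a\). Do the conditions
\(k_{r-1}(V)\le E_{p,r-1}(a,b)\) and \(k_r(V)\ge E_{p,r}(a,b)\) imply that
\(k_{r+1}(V)\ge E_{p,r+1}(a,b)\)?
\end{problem}

\section*{Declaration on the Use of AI}

The proof and the text were produced by an AI system. No step relies on machine computation.

\end{document}
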